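\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newcommand{\B}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\atrset}{\mathbf{ATR}^{\mathrm{set}}_0}
\newcommand{\kp}{\mathbf{KP}}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\wfp}{\mathrm{wfp}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\vp}{\varphi}

\title{The Set Functions Definable from Axiom Beta}
\author{Claude}
\date{Autonomous unpublished manuscript}

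\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We characterize the $\Sigma_1$-definable set functions of $\CC=\B+\text{Axiom Beta}$, which is Simpson's $\atrset$ without Countability. They are the functions computed by a finite program that queries Axiom Beta a fixed number of times and whose output does not depend on the witnesses of ill foundedness it receives. We also characterize the $\Sigma_1$-definable functions of $\atrset$ itself: they are the functions that are $\Sigma_1$ over the next admissible set up to a fixed number of mind changes. The second class is generated under composition by finitely many functions. We show by forcing that the first is not. Finally, we prove over $\B$ that maximal bisimulations exist if and only if positive $\Delta_0$ operators have greatest fixed points. These results solve a problem and confirm a conjecture of Frittaion and Genovesi.
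\end{abstract}

\section{Introduction}

Axiom Beta says that a relation on a set has either a collapsing function or a nonempty subset with no minimal element. It is the characteristic axiom of $\atrset$, Simpson's set-theoretic version of Arithmetical Transfinite Recursion \cite[Section VII.3]{Simpson}. Frittaion and Genovesi \cite{FG} showed that much of its power survives when the Axiom of Countability is dropped. Their theory $\CC$, which adds Axiom Beta to a weak base theory $\B$, proves $\Delta_0$ Transfinite Recursion and the totality of the primitive recursive set functions. Aguilera and Greenberg \cite{AG} have since determined which levels of $L$ satisfy the axiom. \smallskip

The computational content of a set theory is usually measured by its $\Sigma_1$-definable functions. These were described by Rathjen \cite{R92} for Kripke--Platek set theory with $\Sigma_1$ Foundation, and by Cook and Rathjen \cite{CR} for $\kp$ and its power set version. Aguilera, Fern\'andez and Joosten \cite{AFJ} treated the provably total set-recursive functions of $\mathbf{KPl}$. For $\CC$, Frittaion and Genovesi obtained an upper bound: every $\Sigma_1$-definable function is primitive recursive in $\omega$ and the function $B$ that collapses a relation if it is well founded and returns $0$ otherwise. They observed that the bound is not sharp and left the exact characterization open \cite[Section 8]{FG}. The difficulty is that a witness of ill foundedness is not unique, and a proof may go on to compute with it. \smallskip

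Our first main result solves this problem. Consider finite programs whose instructions apply a rudimentary function, form a set of finite sequences, or query Axiom Beta. A function is $\Sigma_1$-definable in $\CC$ if and only if some such program returns its value on every run (Theorem~\ref{mainC}). This condition makes no reference to provability. Herbrand's theorem extracts a program from a proof, so the substance lies in the converse. The runs of a program may agree for reasons far beyond $\CC$, and we must still find a definition whose uniqueness $\CC$ can prove. One consequence is that $\CC$, despite its predicative strength, defines every $\Sigma_1$-definable function of $\kp\omega$. \smallskip

The same method characterizes the $\Sigma_1$-definable functions of $\atrset$. They are the functions whose value at $x$ can be found by searching through $\HYP(x)$, the least admissible set containing $x$, with a fixed finite number of mind changes. They are generated under composition by the rudimentary functions and one search function (Theorem~\ref{mainATR}). In particular, for both theories the value at $x$ lies in $\HYP(x)$. The upper bound of \cite{FG}, in contrast, contains the hyperjump. \smallskip

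One might expect the functions of $\CC$ to be generated in a similar way by $B$. Our second main result is that they are not generated by any finite list of functions. For every $n$, some definable predicate is not a composition of functions that use $n$ queries each (Theorem~\ref{nobasis}). So the arbitrary witnesses in our characterization do real work. Moreover, Countability proves the existence of unique objects that $\CC$ cannot define by any $\Sigma_1$ formula. \smallskip

We end with the extension of Axiom Beta to ill founded relations. It is conjectured in \cite[Section 9]{FG} that the existence of maximal bisimulations is equivalent to the existence of maximal fixed points of $\Delta_0$ operators. We prove this over $\B$, taking operators to be positive as in \cite{Sato} (Theorem~\ref{bisim}). It follows that Aczel's Anti-Foundation Axiom yields all such fixed points, without Countability or Choice. \smallskip

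Several of our tools have earlier sources. The programs are modelled on the witness oracles of Buss, Kraj\'{\i}\v{c}ek and Takeuti \cite{BKT}. On countable trees a query is a variant of total choice on Baire space \cite{KMP}, and asking which functions it computes is analogous to taking the deterministic part of a Weihrauch degree \cite{GPV}. The search tree of Section~\ref{secunique} is a form of Girard's boundedness by dilators \cite{Girard}. Section~\ref{secbasis} hides information behind pseudo well orders, an idea familiar from Steel \cite{Steel}. Section~\ref{secbisim} uses the Defender's forcing of Jan\v{c}ar and Srba \cite{JS}. The complexity of the largest bisimulation in a weak set theory was studied earlier by Fernando \cite{Fernando}.

\section{Preliminaries}

\begin{notation}
We argue in $\mathbf{ZFC}$ unless a theory is named. We write $\rho(x)$ for the rank of $x$ and $L_\alpha(x)$ for the constructible hierarchy starting from $L_0(x)=TC(\{x\})$. The set of hereditarily countable sets is $\HC$. L\'evy absoluteness says that $\HC$ is $\Sigma_1$-elementary in $V$. Reals are subsets of $\omega$. Functions of several arguments are treated as functions of tuples. We identify a formula built from $\Sigma_1$ formulas by $\wedge$, $\vee$ and $\exists$ with its $\Sigma_1$ equivalent.
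\end{notation}

\begin{defin}
The axioms of $\B$ are Extensionality, Pair, Union, Infinity, $\Delta_0$ Separation, Regularity, Transitive Closure and Finite Powerset. The last one says that the finite subsets of any set form a set. A relation $r$ is \emph{well founded} on $a$ if every nonempty subset of $a$ has an $r$-minimal element. A \emph{collapsing function} of $r$ on $a$ is a function $\pi$ with domain $a$ such that
$$\pi(u)=\{\pi(v):v\in a\wedge\pair{v,u}\in r\}\qquad\text{for all }u\in a.$$
Axiom Beta says that every well founded relation has one. We put $\CC=\B+\text{Axiom Beta}$. By \cite[Section 9]{FG}, $\atrset$ is $\CC$ together with the axiom that every set is countable.
\end{defin}

\begin{defin}[{\cite[Section 8]{FG}}]
A function $f:V\to V$ is \emph{$\Sigma_1$-definable in} a theory $\TT$ if there is a $\Sigma_1$ formula $\vp$ such that $V\models\vp(x,f(x))$ for all $x$, and $\TT\vdash\forall x\,\exists!y\,\vp(x,y)$.
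\end{defin}

Both $\CC$ and $\atrset$ hold in $\HC$. For these theories, L\'evy absoluteness therefore shows that $\vp$ defines the graph of $f$ in $V$. \smallskip

The rudimentary functions are generated under composition by nine basic functions. They have $\Delta_0$ graphs, include the functions $a,\vec b\mapsto\{v\in a:\theta(v,\vec b)\}$ for $\Delta_0$ formulas $\theta$, and are closed under taking images and under definition by $\Delta_0$ cases \cite[Section 1]{Jensen}. By \emph{primitive recursive} we always mean primitive recursive as a set function with the constant $\omega$. We rely on the following results.

\begin{thm}[{\cite[Sections 3 and 7]{FG}}]\label{FGfacts}
$\CC$ proves that every structure $(a,\in)$ has an elementary diagram. It proves that each primitive recursive function is total, and that every set belongs to a transitive model of $\B$ in which these functions are total.
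\end{thm}

In particular, a primitive recursive function has a $\Sigma_1$ definition that works both in $\CC$ and in admissible sets. Here an \emph{admissible set} is a transitive model of $\kp$ that contains $\omega$. We use the following facts from \cite{Barwise}.
\begin{itemize}
\item If $A$ is admissible of height $\alpha$ and $x\in A$, then $L_\alpha(x)$ is admissible. The least admissible set containing $x$ is denoted by $\HYP(x)$.
\item If a well founded relation belongs to an admissible set, then so does its collapsing function.
\item The well founded part $\wfp(M)$ of an $\omega$-model $M$ of $\kp\omega$ is admissible. We always identify a well founded part with a transitive set.
\end{itemize}
For a countable admissible set $A$, let $\mathcal L_A$ be the set of infinitary formulas in $A$.

\begin{thm}[{\cite[Chapter III]{Barwise}, \cite{Keisler}}]\label{inflogic}
Let $A$ be a countable admissible set and $\sigma\in\mathcal L_A$ a sentence.
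\begin{enumerate}
\item \emph{Completeness.} $\sigma$ is valid if and only if it has a derivation in $A$. Derivability is expressed by a $\Sigma_1$ formula that does not depend on $A$.
\item \emph{Compactness.} If a theory in $\mathcal L_A$ is $\Sigma_1$ over $A$ and has no model, then some subtheory belonging to $A$ has no model.
\item \emph{Boundedness.} If a formula of $\mathcal L_A$ defines a well order in every model of $\sigma$, then the types of these well orders belong to $A$.
\item \emph{Omitting types.} Suppose that $\sigma$ has a model and that $\Phi(v)\subseteq\mathcal L_A$ is realized in every model of $\sigma$. Then some $\vartheta(v)\in\mathcal L_A$ is consistent with $\sigma$ and, together with $\sigma$, implies every member of $\Phi$.
\end{enumerate}
\end{thm}

\section{Programs}

Put $S(x)=TC(x)^{<\omega}$. The graph of $S$ is $\Delta_0$, because the finite $\in$-chains that witness membership in $TC(x)$ are themselves elements of $S(x)$.

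\begin{defin}
An \emph{answer} to $\pair{a,r}$ is either a pair $\pair{0,\pi}$, where $\pi$ is the collapsing function of $r$ on $a$, or a pair $\pair{1,Y}$, where $Y\subseteq a$ is nonempty and has no $r$-minimal element. A \emph{program} is a finite list of instructions, numbered $1,\dots,m$. The $i$-th instruction has one of the following forms, where $j,k<i$.
\begin{enumerate}
\item $u_i=F(u_0,\dots,u_{i-1})$, where $F$ is rudimentary.
\item $u_i=S(u_j)$.
\item $u_i$ is an answer to $\pair{u_j,u_k}$. Such an instruction is called a \emph{query}.
\end{enumerate}
A \emph{program with enumerations} may also use the following instruction.
\begin{enumerate}\setcounter{enumi}{3}
\item $u_i$ is a surjection from $\omega$ onto $u_j\cup\{\emptyset\}$.
\end{enumerate}
A \emph{run} on $x$ is a tuple $\pair{u_0,\dots,u_m}$ with $u_0=x$ that obeys the instructions. Its \emph{output} is $u_m$. A program \emph{computes} $f$ if, for all $x$ in the domain of $f$, every run on $x$ has output $f(x)$.
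\end{defin}

\begin{obs}\label{runs}
Being a run of a given program is a $\Delta_0$ property. For each program, $\CC$ proves that there is a run on every $x$. If enumerations are allowed and $x\in\HC$, then every partial run on $x$ lies in $\HC$ and can be completed.
\end{obs}

\begin{lemma}\label{herbrand}
Let the $\Sigma_1$ formula $\vp$ define the graph of $f:V\to V$. If $\CC\vdash\forall x\,\exists y\,\vp$, then a program computes $f$. If $\atrset\vdash\forall x\,\exists y\,\vp$, then a program with enumerations computes $f|_{\HC}$.
\end{lemma}
\begin{proof}
Let $\TT$ be the theory in question, and write $\vp$ as $\exists w\,\theta(x,y,w)$ with $\theta\in\Delta_0$. Add function symbols, with their defining axioms, for the rudimentary functions and for $S$. Add also a symbol $\varepsilon$ that picks an element of each nonempty set and sends $\emptyset$ to $\emptyset$, a symbol that picks answers, and, if $\TT=\atrset$, a symbol that picks enumerations. Call the resulting theory $\TT^*$. Each new axiom is the universal closure of a $\Delta_0$ formula with terms substituted for its free variables.

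We claim that $\TT^*\vdash\exists y,w\in t(x)\,\theta(x,y,w)$ for some term $t$. Suppose not. Terms are closed under binary union, so by compactness there are $M\models\TT^*$ and $x\in M$ for which the formula fails for every $t$. Let $N$ be the set of values of terms at $x$. If $M\models\exists v\in a\,\chi(v,\vec b)$, where $\chi\in\Delta_0$ and $a,\vec b\in N$, then $\varepsilon(\{v\in a:\chi(v,\vec b)\})$ is a witness in $N$. Hence $N$ is $\Delta_0$-elementary in $M$. So $N$ satisfies Extensionality, Regularity and the new axioms, and these imply the remaining axioms of $\TT$. It follows that $\theta(x,t_1(x),t_2(x))$ holds for some terms $t_1,t_2$. The term $\{t_1,t_2\}$ gives a contradiction.

Evaluate $t$ one subterm at a time, temporarily allowing an instruction that chooses an element of a set. When a choice, query or enumeration is repeated on equal arguments, discard the new value and reuse the old one. This is a rudimentary definition by cases. Every run on $x$ is now the evaluation of $t(x)$ in an expansion of some $H_\kappa$ to a model of $\TT^*$, where $\kappa=\omega_1$ in the second case. So its output $u$ contains some $y,w$ with $\theta(x,y,w)$. We finish with the rudimentary step
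$$f(x)=\bigcup\{y\in u:\exists w\in u\,\theta(x,y,w)\}.$$

It remains to remove the choices. With enumerations we simply take the first element enumerated. Without them, we maintain a nonempty set $I$ of partial runs of the same length and advance them together.
\begin{itemize}
\item For a rudimentary instruction we take an image of $I$. The same works for $S$, since the required values are subsets of $S(I)$ that are uniformly $\Delta_0$ in $S(I)$.
\item For a choice we replace $I$ by the set of all possible extensions of its members.
\item For a query we ask about the disjoint union of the relations queried by the members of $I$. A collapsing function of the union gives a collapsing function of each summand. If instead we receive a set $Y$ with no minimal element, we keep the members of $I$ whose summand meets $Y$, and answer each with that part of $Y$.
\end{itemize}
At the end we return the union of the outputs, all of which equal $f(x)$.
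\end{proof}

\section{Mind changes}

\begin{defin}\label{approxdef}
An \emph{approximation} of $f:V\to V$ is a finite list of $\Sigma_1$ formulas $\eta_0(x,y),\dots,\eta_k(x,y)$ such that for every $x$ there is $j=j(x)\le k$ with the following properties.
\begin{enumerate}
\item $f(x)\in\HYP(x)$ and $\HYP(x)\models\eta_j(x,f(x))$.
\item If $i\ge j$ and $\eta_i(x,y)$ holds in $V$, then $i=j$ and $y=f(x)$.
\end{enumerate}
\end{defin}

To find $f(x)$, one goes up the levels of $\HYP(x)$ and trusts the formula of largest index that has produced a value so far. The guess is revised at most $k$ times.

\begin{thm}\label{approx}
Suppose that $f:V\to V$ has a $\Sigma_1$ graph and that a program with enumerations computes $f|_{\HC}$. Then $f$ has an approximation.
\end{thm}
\begin{proof}
Let the program have $m$ instructions, $n$ of which are queries. The \emph{pattern} of a run is the sequence $s\in2^n$ of the first coordinates of its answers. We order patterns lexicographically. For a set $a$, define by recursion the infinitary formula
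$$\chi_a(v)\;\equiv\;\forall u\,\Big(u\in v\leftrightarrow\bigvee_{b\in a}\chi_b(u)\Big).$$
Let $\sigma_s(x)$ be the conjunction of the axioms of $\CC$, the sentences $\exists v\,\chi_\omega(v)$ and $\chi_x(c_0)$, and the statement that the constants $c_0,\dots,c_m$ form a run with pattern $s$.

Fix $x\in\HC$ and put $A=\HYP(x)$. Let $s^*$ be the greatest pattern of a run on $x$, and put $\sigma=\sigma_{s^*}(x)$. Then $\sigma\in\mathcal L_A$, and $\sigma$ has a model with universe $\HC$. \smallskip

\emph{Claim 1. If $M\models\sigma_s(x)$, then $s\le s^*$. If moreover $s=s^*$, then $c_m^M=f(x)$.}

Note that $M$ is an $\omega$-model and $x\in\wfp(M)$. If every $c_i^M$ is in $\wfp(M)$, then they form a true run and the claim holds. Otherwise let $c_i^M$ be the first one outside $\wfp(M)$. The earlier ones form a true partial run. The basic rudimentary functions, $S$, enumerations and answers of the form $\pair{1,Y}$ do not lead out of the well founded part of an $\omega$-model. So $c_i^M$ is an answer $\pair{0,\pi}$ to some $\pair{a,r}\in\wfp(M)$. If $r$ were well founded on $a$, induction along $r$ would put every value of $\pi$, and hence $\pi$, in $\wfp(M)$. So $r$ is ill founded, and the true partial run can be continued with an answer $\pair{1,Y}$. Any completion has a pattern greater than $s$. Thus $s<s^*$. \smallskip

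\emph{Claim 2. $f(x)\in A$.}

By Claim 1 and boundedness, $\rho(f(x))\in A$. Suppose that $f(x)\notin A$, and take $b\in TC(\{f(x)\})\setminus A$ of least rank. Consider the theory, in new constants $u$ and $v$, consisting of $\sigma$, the statement
$$u\in v\wedge v\in TC(\{c_m\})\wedge\chi_{\rho(b)}(\rho(v)),$$
and the sentences $\neg\chi_a(u)$ for $a\in A$. It has no model, by the choice of $b$. Compactness gives $a_0\in A$ such that the sentences with $a\in a_0$ already suffice for this. Hence $b\subseteq a_0$.

Let $\Phi(v)$ contain $\exists u\in v\,\chi_a(u)$ for $a\in b$, and its negation for $a\in a_0\setminus b$. Every model of $\sigma$ realizes $\Phi$, so some $\vartheta(v)$ consistent with $\sigma$ implies all of $\Phi$ over $\sigma$. By completeness, both $b$ and $a_0\setminus b$ are $\Sigma_1$ over $A$. So $b\in A$, a contradiction. \smallskip

Let $\eta_s(x,y)$ say that $\neg\sigma_{s'}(x)$ has a derivation for each $s'>s$, and that $\sigma_s(x)\to\chi_y(c_m)$ has a derivation. By $\Sigma$ Reflection we may take $\eta_s$ to be a $\Sigma_1$ formula that has this meaning in $V$ and in every admissible set. List these formulas in decreasing order of $s$. For $s<s^*$ the formula $\eta_s(x,y)$ is always false, since $\sigma$ has a model. By the claims and completeness, $\eta_{s^*}(x,y)$ holds only for $y=f(x)$, and for this $y$ it holds in $A$. So Definition~\ref{approxdef} is satisfied at every $x\in\HC$.

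Suppose it failed at some $x\in V$. Then there would be $x$, $y=f(x)$ and an admissible set $A\ni x$ such that, for each index $j$, either $\eta_j(x,y)$ is not witnessed in $A$, or $\eta_i(x,y')$ holds for some $i\geq j$ with $\pair{i,y'}\ne\pair{j,y}$. This is a $\Sigma_1$ statement, so it would hold in $\HC$. We have just seen that it does not.
\end{proof}

\section{Provable uniqueness}\label{secunique}

In this section we turn definitions that are truly single valued into definitions that are provably so. The first step is to find a cut of the ordinals on which a given true statement is provable. The cut must be $\Delta_1$, and Axiom Beta is what makes this possible.

\subsection{A cut of the ordinals}

\begin{thm}\label{cut}
Let $\psi$ be a $\Delta_0$ formula such that $\forall z\,\exists u\,\psi(z,u)$ holds in every admissible set. There is a class $J$, defined by a $\Sigma_1$ formula and by a $\Pi_1$ formula that are equivalent in $\CC$, such that $J=Ord$ in $V$ and $\CC$ proves the following.
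\begin{enumerate}
\item $J$ is an initial segment of the ordinals, possibly empty, and is closed under successor.
\item If $\rho(z)\in J$, then $\psi(z,u)$ holds for some $u$ with $\rho(u)\in J$.
\end{enumerate}
\end{thm}
\begin{proof}
Use constants $z,\xi,\gamma,h$, and let $\Theta$ consist of $\B$ and the following statements.
\begin{itemize}
\item $\xi$ and $\gamma$ are ordinals, $\omega\in\xi$, and $TC(\{z\})$ has a rank function with values in $\xi$.
\item $h$ is the sequence $(L_\beta(z))_{\beta\le\gamma}$, that is, it obeys the recursion defining that sequence.
\item No $u\in h(\gamma)$ satisfies $\psi(z,u)$.
\end{itemize}
Add constants $c_i,d_i$ for $i\in\omega$. List all sentences as $\vp_0,\vp_1,\dots$ and all formulas in one free variable as $\vartheta_0,\vartheta_1,\dots$, so that $c_j$ and $d_j$ occur in $\vp_i$ or $\vartheta_i$ only if $j<i$. Reading $d_{-1}$ as $\gamma$, put
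$$\Theta_n=\Theta\cup\{\exists v\,\vartheta_i(v)\to\vartheta_i(c_i):i<n\}\cup\{d_i\in d_{i-1}:i<n\}.$$
For a linear order $X$, consider the tree of all sequences $(\pair{t_i,x_i})_{i<n}$ from $2\times X$ such that:
\begin{enumerate}
\item[(a)] $\Theta_n\cup\{\vp_i:i<n\wedge t_i=1\}\cup\{\neg\vp_i:i<n\wedge t_i=0\}$ is consistent;
\item[(b)] if $l<n$, $t_l=1$ and $\vp_l$ is the sentence $c_i\in c_j\wedge c_j\in\xi$, then $x_i<_Xx_j$.
\end{enumerate}
Let $D(X)$ be this tree with the Kleene--Brouwer order induced by the lexicographic order of $2\times X$. \smallskip

\emph{Claim 1. In $V$, if $X$ is a well order then so is $D(X)$.}

Otherwise the tree has an infinite branch. The branch gives a complete Henkin theory extending every $\Theta_n$. Let $M$ be its term model. By (b), $\xi^M$ is well founded, so $M$ is an $\omega$-model and $z^M\in\wfp(M)$. The $d_i$ show that $\gamma^M$ is ill founded. Let $\lambda$ be the least ordinal not in $\wfp(M)$. It is a limit ordinal greater than $\omega$, and $h^M(\beta)=L_\beta(z^M)$ for $\beta<\lambda$.

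We check that $L_\lambda(z^M)$ satisfies $\Delta_0$ Collection. Suppose that it satisfies $\forall v\in a\,\exists w\,\theta$, where $\theta\in\Delta_0$. In $M$, the set of $\beta\le\gamma$ such that $\forall v\in a\,\exists w\in h(\beta)\,\theta$ contains every nonstandard $\beta\le\gamma$. So its least element is standard, as required. Thus $L_\lambda(z^M)$ is admissible and contains some $u$ with $\psi(z^M,u)$. This contradicts $\Theta$. \smallskip

\emph{Claim 2. $\CC$ proves: if $\alpha>\omega$, $\rho(z)<\alpha$ and $D(\alpha)$ is isomorphic to an ordinal $\delta$, then some $u\in L_{\delta+1}(z)$ satisfies $\psi(z,u)$.}

Suppose not. By Theorem~\ref{FGfacts} there is a transitive set $K$ satisfying $\Theta$ for the given $z$, with $\xi=\alpha$ and $\gamma=\delta+1$. Call an assignment of elements of $K$ to the constants $c_i,d_i$ with $i<n$ \emph{good} if it makes $\Theta_n$ true. A good assignment determines a node of length $n$ in $D(\alpha)$. Here $t_i$ is the truth value of $\vp_i$, while $x_i$ is the value of $c_i$ if that value is in $\alpha$, and $0$ otherwise. For every $\beta$ below the value of $d_{n-1}$, the assignment has a good extension with $d_n=\beta$.

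For $\beta<\gamma$, let $e(\beta)$ be the least node determined by a good assignment whose last $d_i$ has value $\beta$. This way of using least nodes appears in \cite{HW}, and it requires no choice. The function $e$ exists by $\Delta_0$ Separation from the elementary diagram of $K$. If $\beta'<\beta$, then a proper extension of $e(\beta)$ is a candidate for $e(\beta')$, so $e(\beta')<e(\beta)$. We have embedded $\delta+1$ into $\delta$, which is impossible. \smallskip

Now put $X^+=X+\omega+1$ and $E(X)=X^++D(X^+)+1$, and define
$$\alpha\in J\;\;\leftrightarrow\;\;\text{the ordered sum }\textstyle\sum_{n\in\omega}E^n(\alpha)\text{ is well founded}.$$
The sum is a primitive recursive function of $\alpha$. So $J$ is $\Pi_1$, and by Axiom Beta it is also $\Sigma_1$. By Claim 1, $J=Ord$ in $V$.

Argue in $\CC$. An embedding of $X$ into $X'$ lifts to an embedding of $E(X)$ into $E(X')$, and by primitive recursion to an embedding of the ordered sums. So $J$ is an initial segment. Let $\alpha\in J$. Then $D(\alpha^+)$ has some order type $\delta$, and $E(\alpha)$ has order type $\alpha^*=\alpha+\omega+1+\delta+1$. The sum for $\alpha^*$ embeds into a tail of the sum for $\alpha$, so $\alpha^*\in J$. This proves (1). If $\rho(z)=\alpha$, then Claim 2 applied to $\alpha^+$ gives a witness in $L_{\delta+1}(z)$. Its rank is less than $\alpha^*$, which proves (2).
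\end{proof}

\subsection{Repairing a definition}

\begin{thm}\label{unique}
Let $\TT$ extend $\CC$, and let the $\Sigma_1$ formula $\vp$ define the graph of $f:V\to V$. If $f$ has an approximation and $\TT\vdash\forall x\,\exists y\,\vp(x,y)$, then $f$ is $\Sigma_1$-definable in $\TT$.
\end{thm}
\begin{proof}
Write $\vp$ as $\exists w\,\theta(x,y,w)$, and let $\eta_0,\dots,\eta_k$ be an approximation. Let $j(x,\beta)$ be the largest $j$ such that $L_\beta(x)\models\exists y\,\eta_j(x,y)$, and $-1$ if there is none. If $j=j(x,\beta)\ge0$, let $\beta'$ be least with $j(x,\beta')=j$ and put
$$g(x,\beta)=\bigcup\{y\in L_{\beta'}(x):L_{\beta'}(x)\models\eta_j(x,y)\}.$$
Otherwise put $g(x,\beta)=\emptyset$. Both functions are primitive recursive. By Definition~\ref{approxdef}, $g(x,\beta)=f(x)$ for all $\beta$ beyond some ordinal of $\HYP(x)$. So every admissible set satisfies
\begin{equation}\label{cofinal}
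\forall x,y,w\;\forall\alpha\in Ord\;\big(\theta(x,y,w)\to\exists\beta\ge\alpha\;g(x,\beta)=y\big).
\end{equation}
Write this as $\forall z\,\exists u\,\psi(z,u)$, where $z$ stands for $\pair{x,y,w,\alpha}$ and $u$ contains $\beta$. Let $J$ be given by Theorem~\ref{cut}.

Argue in $\TT$. The number $j(x,\beta)$ is nondecreasing in $\beta$ and takes at most $k+2$ values, where $k$ is standard. Moreover, $g(x,\beta)$ depends only on $x$ and $j(x,\beta)$. So if $J\ne\emptyset$, then $g(x,\beta)$ is eventually constant for $\beta\in J$. Let $f^*(x)$ be its eventual value, and put $f^*(x)=\emptyset$ if $J=\emptyset$. Let $\vp^*(x,y)$ be the disjunction of the following $\Sigma_1$ statements.
\begin{enumerate}
\item[(a)] There is $w$ such that $\theta(x,y,w)$ and $\rho(\pair{x,y,w})\in J$.
\item[(b)] $0\notin J$ and $y=\emptyset$.
\item[(c)] There are ordinals $\beta\in J$ and $\gamma\notin J$ such that $y=g(x,\beta)$, and $j(x,\beta')=j(x,\beta)$ whenever $\beta\le\beta'<\gamma$.
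\end{enumerate}
Clearly (b) and (c) each imply $y=f^*(x)$. Assume (a). For every $\alpha\in J$ the tuple $\pair{x,y,w,\alpha}$ has rank in $J$, so its instance of \eqref{cofinal} has a witness $\beta\in J$. Thus $g(x,\beta)=y$ for cofinally many $\beta\in J$, and again $y=f^*(x)$. This proves uniqueness.

For existence, (a) has a solution if $J=Ord$, and (b) has one if $J=\emptyset$. Otherwise take $\gamma_0\notin J$, and take $\beta\in J$ at which $j(x,\cdot)$ attains its maximum on $J$. Let $\gamma\le\gamma_0$ be least with $j(x,\gamma)>j(x,\beta)$, and let $\gamma=\gamma_0$ if there is no such ordinal. Then $\gamma\notin J$, so (c) holds of $g(x,\beta)$.

Finally, $J=Ord$ in $V$, so $\vp^*(x,f(x))$ is true by (a).
\end{proof}

\section{The definable functions}

\begin{thm}\label{mainC}
For $f:V\to V$, the following are equivalent:
\begin{enumerate}
\item $f$ is $\Sigma_1$-definable in $\CC$;
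\item the graph of $f$ has a $\Sigma_1$ definition whose totality is provable in $\CC$ from true $\Pi_1$ sentences;
\item $f$ is computed by a program.
\end{enumerate}
\end{thm}
\begin{proof}
$1\Rightarrow2$ is clear. For $2\Rightarrow3$, suppose that $\CC+\chi$ proves the totality of the definition $\vp$, where $\chi$ is a true $\Pi_1$ sentence. Then $\vp\vee\neg\chi$ is a $\Sigma_1$ definition of $f$ that is provably total in $\CC$, and Lemma~\ref{herbrand} applies.

For $3\Rightarrow1$, let $\vp(x,y)$ say that some run on $x$ has output $y$. This defines $f$, and by Observation~\ref{runs} it is $\Sigma_1$ and provably total in $\CC$. Now apply Theorems~\ref{approx} and~\ref{unique}.
\end{proof}

\begin{cor}
If $f$ has a $\Sigma_1$ definition that is total in every admissible set, then $f$ is $\Sigma_1$-definable in $\CC$. This applies to every $\Sigma_1$-definable function of $\kp\omega$.
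\end{cor}
\begin{proof}
By Theorem~\ref{cut}, totality follows in $\CC$ from the true $\Pi_1$ sentence $J=Ord$.
\end{proof}

The formula that works in $\CC$ is in general not the one we started with, so the corollary does not compare the strength of the two theories. We now add Countability.

\begin{defin}
Let $\psi_0(v),\psi_1(v),\dots$ be an effective list of the $\Sigma_1$ formulas in one free variable. If $e\in\omega$ and $\HYP(x)\models\psi_e(x)$, let $H(e,x)$ be the first level $L_\beta(x)$ that satisfies $\psi_e(x)$. Otherwise let $H(e,x)=\emptyset$.
\end{defin}

\begin{thm}\label{mainATR}
For $f:V\to V$, the following are equivalent:
\begin{enumerate}
\item $f$ is $\Sigma_1$-definable in $\atrset$;
\item $f$ has an approximation;
\item $f$ is a composition of rudimentary functions and $H$.
\end{enumerate}
\end{thm}
\begin{proof}
$1\Rightarrow2$ follows from Lemma~\ref{herbrand} and Theorem~\ref{approx}. For $2\Rightarrow3$, let $\psi_{e_j}$ be $\exists y\,\eta_j(v,y)$. Take the largest $j$ such that $K=H(e_j,x)$ is nonempty. Then $f(x)=\bigcup\{y\in K:K\models\eta_j(x,y)\}$. This is rudimentary in $x,H(e_0,x),\dots,H(e_k,x)$.

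For $3\Rightarrow1$ it suffices to treat $H$. Let $\eta(e,x,y)$ be a $\Sigma_1$ formula saying that $e\in\omega$, that $y=L_\beta(x)$ is the first level satisfying $\psi_e(x)$, and that no level up to and including $y$ is admissible. It holds exactly when $y=H(e,x)\ne\emptyset$, and in that case it holds in $\HYP(x)$. So the two formulas $y=\emptyset$ and $\eta$ form an approximation of $H$. By Theorem~\ref{unique}, it remains to find a provably total $\Sigma_1$ definition.

Let $e\in\omega$ and let $c$ be a surjection from $\omega$ onto $TC(\{x\})$. Then $\HYP(x)\models\neg\psi_e(x)$ if and only if some countable $\omega$-model of $\kp\omega$ has $x$ in its well founded part and satisfies $\neg\psi_e(x)$. This is a $\Sigma^1_1$ property of $e$ and the code for $x$ given by $c$. By Kleene's normal form there is a tree $T(e,x,c)$ on $\omega$, primitive recursive in its arguments, which is well founded exactly when $H(e,x)\ne\emptyset$. So every admissible set satisfies the statement
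$$\text{if $c$ is such a surjection and $T(e,x,c)$ has a collapsing function, then }\exists y\,\eta(e,x,y).$$
Let $J$ be the cut given by Theorem~\ref{cut} for this statement. Since $x\mapsto\HYP(x)$ has a $\Sigma_1$ graph, so does $H$. Take the disjunction of a $\Sigma_1$ definition of that graph, the formula $\eta(e,x,y)$, and the formula
$$y=\emptyset\wedge\big(e\notin\omega\;\vee\;J\ne Ord\;\vee\;T(e,x,c)\text{ is ill founded for some such }c\big).$$
This $\Sigma_1$ formula defines $H$ in $V$. It is provably total by Countability, Axiom Beta and Theorem~\ref{cut}.
\end{proof}

\section{On the Necessity of Witnesses}\label{secbasis}

We show that condition (3) of Theorem~\ref{mainATR} has no analogue for $\CC$.

\begin{defin}
Let $c$ be a real and $X$ a function from a set of reals to the reals. For $n\geq1$, a \emph{chain} of length $n$ in $\pair{c,X}$ is a sequence $z_1,\dots,z_n\in\mathrm{dom}(X)$ such that $z_1\in\HYP(c)$ and $z_{i+1}\in\HYP(X(z_i))$ for $1\le i<n$. Let $f_n(x)=1$ if $x$ is such a pair and has a chain of length $n$. Otherwise let $f_n(x)=0$.
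\end{defin}

\begin{lemma}\label{fn}
Each $f_n$ is $\Sigma_1$-definable in $\CC$.
\end{lemma}
\begin{proof}
We describe a program. Arithmetical operations on reals need no queries, since they are $\Delta_0$ in $\omega^{<\omega}$. For a real $d$, the set of reals that compute every real in $\HYP(d)$ is nonempty and $\Sigma^1_1$ in $d$, uniformly. So there is an ill founded tree, uniformly recursive in $d$, every path of which computes all the reals in $\HYP(d)$. A query on this tree returns a set of nodes from which a path can be defined arithmetically.

Start with $d_0=c$. Given $d_i$, obtain in this way a real $b_{i+1}$ that computes the reals of $\HYP(d_i)$. Let $d_{i+1}$ code $b_{i+1}$, the set of indices that compute an element of $\mathrm{dom}(X)$ from $b_{i+1}$, and the corresponding values of $X$. This is an instance of $\Delta_0$ Separation. By induction, the $i$-th term of any chain is recursive in $b_i$, and hence in $b_n$. So every chain of length $n$ lies in the countable part of $X$ coded by $d_n$. The existence of such a chain is therefore a $\Pi^1_1$ property of $c$ and $d_n$, and one more query decides it. The output does not depend on the witnesses, so Theorem~\ref{mainC} applies.
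\end{proof}

\begin{thm}\label{nobasis}
For every $n$, the function $f_{n+1}$ is not a composition of functions that are each computed by a program with at most $n$ queries.
\end{thm}

The proof answers the queries in $n$ rounds. After each round we add one link of a chain to the input, in such a way that the computations made so far remain valid.

\subsection{Generic inputs}

Put $\delta=\omega_1^{\mathrm{CK}}$. We use three classical facts \cite{Harrison,Sacks}.
\begin{enumerate}
\item There is a recursive linear order $\Lambda$ on $\omega$ of type $\delta\cdot(1+\mathbb Q)$. We write $W$ for its well founded part.
\item Every nonempty $\Sigma^1_1(q)$ set has an element $d$, recursive in the hyperjump of $q$, with $\omega_1^{q\oplus d}=\omega_1^q$. This is Gandy's basis theorem.
\item If $G$ is Cohen generic over a transitive model of enough set theory that contains $q$, then $\omega_1^{q\oplus G}=\omega_1^q$.
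\end{enumerate}

For $a\in\Lambda$, let $K^0_a=\omega+\Lambda|_{\le a}$ and $K^1_a=K^0_a+K^0_a$, presented as uniformly recursive orders on $\omega$. If $a\in W$, these are well orders of different types. If $a\notin W$, then $K^0_a$ has type $\delta\cdot(1+\mathbb Q)+\alpha$ for some $\alpha<\delta$. In that case $K^0_a\cong K^1_a$, because $\alpha+\delta=\delta$ and $\mathbb Q+1+\mathbb Q\cong\mathbb Q$.

\begin{defin}
A \emph{cell} consists of a real $z$, called its \emph{key}, reals $w_a$ for $a\in\Lambda$, and functions $e_{a,k}:\omega\to\omega$ for $a\in\Lambda$ and $k\in\omega$. Its \emph{label} is the real that codes the relations
$$R_{a,k}=\{\pair{i,j}:e_{a,k}(i)\le e_{a,k}(j)\text{ in }K_a^{w_a(k)}\},$$
where $w_a$ is identified with its characteristic function. The space of cells carries the product topology.
\end{defin}

Fix a countable transitive model $M$ of a large enough fragment of $\mathbf{ZFC}$. Let $G=(g_{l,i})_{l,i\in\omega}$ be a family of cells that is Cohen generic over $M$. Put $G_{<l}=(g_{m,i})_{m<l,\,i\in\omega}$. Write $z_{l,i}$ and $c_{l,i}$ for the key and label of $g_{l,i}$, and write $w_{l,a}$ for the real $w_a$ of $g_{l,0}$. Call a real $p$ \emph{low} if $\omega_1^{G\oplus p}=\delta$. The empty set is low.

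By genericity every $e_{a,k}$ is onto. So for $a\in W$ we have $w_a(k)=i$ if and only if the quotient of $R_{a,k}$ is isomorphic to $K^i_a$. This condition is $\Sigma^1_1$ for both values of $i$. Hence
\begin{equation}\label{decode}
w_{l,a}\in\HYP(c_{l,0})\qquad\text{for all }a\in W.
\end{equation}

\begin{defin}
A \emph{plan} is a finite sequence $s=(\pair{l_1,a_1},\dots,\pair{l_t,a_t})$ of distinct pairs with $l_m<m$ and $a_m\in W$. It determines a tree on $\{0,\dots,t\}$ with root $0$, in which $l_m$ is the parent of $m$. The \emph{height} of $s$ is the greatest depth of a node, where the root has depth $0$. Put $x_s=\pair{c_{0,0},X_s}$, where
$$X_s=\{\pair{z_{m,i},c_{m,i}}:m\le t\wedge i\ge1\}\cup\{\pair{w_{l_m,a_m},c_{m,0}}:1\le m\le t\}.$$
We use the same definition of $x_s$ when $a_t\in\Lambda\setminus W$.
\end{defin}

By mutual genericity $X_s$ is a function, and the only elements of its domain that lie in $M[g_{l,0}]$ are those of the form $w_{l,a}$. Together with \eqref{decode}, this gives for every plan $s$
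\begin{equation}\label{height}
f_{n+1}(x_s)=1\;\;\leftrightarrow\;\;s\text{ has height at least }n+1.
\end{equation}
If $p$ is low and $u=\pair{x_s,p}$, then $u$ belongs to the admissible set $L_\delta(G\oplus p)$. So $L_\delta(u)$ is admissible.

\begin{defin}
Let $u=\pair{x_s,p}$ and $\gamma>0$. A \emph{$\gamma$-name} over $u$ is a tuple $\tau$ consisting of a formula $\vp$, ordinals $\beta_1,\dots,\beta_k<\beta<\gamma$, and finitely many reals $\vec r$ from $TC(\{u\})$. Its value is
$$\tau^u=\{v\in L_\beta(u):L_\beta(u)\models\vp(v,u,L_{\beta_1}(u),\dots,L_{\beta_k}(u),\vec r)\}.$$
Let $u'=\pair{x_{s'},p}$, where $s'$ extends $s$. We write $u\prec_\gamma u'$ if
$$\theta(\tau_1^u,\dots,\tau_k^u)\leftrightarrow\theta(\tau_1^{u'},\dots,\tau_k^{u'})$$
for all $\Delta_0$ formulas $\theta$ and all $\gamma$-names $\tau_1,\dots,\tau_k$ over $u$.
\end{defin}

Every element of $TC(\{u\})$ is definable from $u$ and reals in $TC(\{u\})$. By induction, every element of $L_\gamma(u)$ is therefore the value of a $\gamma$-name. So if $u\prec_\gamma u'$, then $\tau^u\mapsto\tau^{u'}$ is a well defined map from $L_\gamma(u)$ to $L_\gamma(u')$. It preserves $\Delta_0$ formulas and sends $x_s$ to $x_{s'}$.

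\begin{lemma}\label{extend}
Let $s$ be a plan of length $t$, let $l\le t$, let $p\in M[G_{<l}]$ be low, and let $0<\gamma<\delta$. There is $a\in W$ such that $s'=s^\frown(\pair{l,a})$ is a plan and $\pair{x_s,p}\prec_\gamma\pair{x_{s'},p}$.
\end{lemma}
\begin{proof}
We first show that the relation $\prec_\gamma$ holds whenever $a\in\Lambda\setminus W$. Fix an isomorphism $\nu:K^1_a\to K^0_a$ in $M$. In the cell $g_{l,0}$, replace $e_{a,k}$ by $\nu\circ e_{a,k}$ for every $k$ with $w_{l,a}(k)=1$. This change of coordinates is a homeomorphism coded in $M$, so it preserves genericity. In the new coordinates every $R_{a,k}$ is a pullback of $K^0_a$. Hence $c_{l,0}$ can be computed without using $w_{l,a}$.

Let $I$ be the family of cells $g_{l,i}$ with $i\ge1$. Let $I'$ consist of $I$, the cells $g_{t+1,i}$ with $i\ge1$, and the cell $g_{t+1,0}$ with its key replaced by $w_{l,a}$. Let $N$ be generated over $M$ by all the new coordinates of $G_{<t+1}$ except $w_{l,a}$ and those of the cells in $I$. Then $I'$ is a generic family of cells over $N$. Let $U$ and $U'$ be the sets of pairs of key and label coming from $I$ and $I'$. The model $N$ contains $p$, $c_{0,0}$ and $X^-=X_s\setminus U$, and
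$$X_s=X^-\cup U,\qquad X_{s'}=X^-\cup U'.$$

A $\Delta_0$ statement about the values of finitely many names at $\pair{x_s,p}$ can be written as $\Phi(U,\vec g)$. Here $\Phi$ is an absolute formula with parameters in $N$, and $\vec g$ lists the cells indexed by a finite set $F\subseteq I$. The corresponding statement at $\pair{x_{s'},p}$ is $\Phi(U',\vec g)$. Suppose $\Phi(U,\vec g)$ is true, and take a condition in the generic filter that forces it over $N$. Permutations of $I\setminus F$ fix the canonical forcing names of $U$ and $\vec g$, and they can move the rest of the condition away from any finite set. So the restriction of the condition to $F$ already forces the statement. A bijection from $I$ to $I'$ that fixes $F$ shows that this restriction also forces $\Phi(U',\vec g)$ in the product indexed by $I'$. So $\Phi(U',\vec g)$ is true. The same argument applies to $\neg\Phi$, and $\prec_\gamma$ holds.

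The set of $a\in\Lambda$ for which $\prec_\gamma$ fails is thus contained in $W$. It belongs to the admissible set $L_\delta(G\oplus p)$ by $\Delta_1$ Separation. It is not cofinal in $W$, since otherwise that admissible set would contain the well order $W$ of type $\delta$. So any sufficiently large $a\in W$ works.
\end{proof}

\subsection{Answering the queries}

\begin{proof}[Proof of Theorem~\ref{nobasis}]
Suppose the theorem fails. Then there are programs $P_1,\dots,P_m$, with exactly $n$ queries each, computing functions $h_1,\dots,h_m$ such that
$$v_0(x)=x,\qquad v_i(x)=h_i(v_0(x),\dots,v_{i-1}(x)),\qquad v_m=f_{n+1}.$$
The function $v(x)=\pair{v_0(x),\dots,v_m(x)}$ is computed by a program. By Theorem~\ref{approx} it has an approximation $\eta_0,\dots,\eta_k$. Among the plans of height at most $n$, choose $s_0$ so that $j=j(x_{s_0})$ is as large as possible. By Definition~\ref{approxdef},
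\begin{equation}\label{stable}
\text{if $s$ is a plan of height at most $n$ and $\eta_j(x_s,y)$ holds, then $y=v(x_s)$.}
\end{equation}

For each $r\le n$ we construct a plan $s_r$ of height at most $n$, a node $\ell_r$ of depth $r$ in its tree, and a low real $p_r\in M[G_{<\ell_r}]$. Put $u_r=\pair{x_{s_r},p_r}$. We require that $L_\delta(u_r)$ contain the following data:
\begin{itemize}
\item a tuple $y=\pair{y_0,\dots,y_m}$ and a witness for $\eta_j(x_{s_r},y)$;
\item for each $i$, a partial run of $P_i$ on $\pair{y_0,\dots,y_{i-1}}$ in which the first $r$ queries are answered.
\end{itemize}
For $r=0$, take $\ell_0=0$, $p_0=\emptyset$ and $y=v(x_{s_0})$.

Suppose that stage $r<n$ is given, and let $t$ be the length of $s_r$. Continue each partial run up to its next query. If the queried relation is well founded, append the answer. The data remain in the admissible set $L_\delta(u_r)$, so they lie in $L_\gamma(u_r)$ for some $0<\gamma<\delta$.

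Put $q=G_{<t+1}\oplus p_r$, so that $\omega_1^q=\delta$. Enumerate the $\gamma$-names over $u_r$ inside $L_\delta(q)$. Each ill founded query induces an ill founded relation on the indices of names, and this relation is hyperarithmetic in $q$. By Gandy's basis theorem, there is a real $d\in M[G_{<t+1}]$ with $\omega_1^{q\oplus d}=\delta$ that codes, for each such query, a sequence of names whose values descend in the queried relation. Put $p_{r+1}=q\oplus d$. This real is low, because the rest of $G$ is generic over $M[G_{<t+1}]$.

Now apply Lemma~\ref{extend} to $s_r$, $\ell_r$, $\gamma$ and the \emph{old} parameter $p_r$. We obtain a plan $s_{r+1}=s_r{}^\frown(\pair{\ell_r,a})$ such that $u_r\prec_\gamma u'$, where $u'=\pair{x_{s_{r+1}},p_r}$. Put $\ell_{r+1}=t+1$. This node has depth $r+1\le n$, and $p_{r+1}\in M[G_{<\ell_{r+1}}]$.

Replace the data by their images under $\tau^{u_r}\mapsto\tau^{u'}$. The requirements on the data are $\Delta_0$, so they are preserved. If a pending query was assigned the names $(\tau_i)_{i\in\omega}$, then the values $\tau_i^{u'}$ descend in the image of its relation. Answer it with $\pair{1,\{\tau_i^{u'}:i\in\omega\}}$. The sequence of names belongs to $L_\delta(p_{r+1})$, so all the new data belong to $L_\delta(u_{r+1})$. This completes the construction.

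At stage $n$ no queries remain, and we complete the runs inside $L_\delta(u_n)$. By \eqref{stable} we have $y=v(x_{s_n})$. So $y_0=x_{s_n}$, the run of $P_i$ has output $y_i$, and $y_m=0$ by \eqref{height}. Apply Lemma~\ref{extend} once more, to $s_n$, $\ell_n$, $p_n$ and a large enough $\gamma$. This gives a plan $s'$ of height $n+1$. The image $y'$ of $y$ satisfies $y'_0=x_{s'}$ and $y'_m=0$. The image of the run of $P_i$ is a run on $\pair{y'_0,\dots,y'_{i-1}}$ with output $y'_i$. Since $P_i$ computes $h_i$, induction gives $y'_i=v_i(x_{s'})$. Thus $f_{n+1}(x_{s'})=0$, which contradicts \eqref{height}.
\end{proof}

\begin{cor}
The class of $\Sigma_1$-definable functions of $\CC$ is not finitely generated under composition. The function $f_2$ belongs to it but is not a composition of rudimentary functions, $S$ and $B$. The function $H$ is $\Sigma_1$-definable in $\atrset$ but not in $\CC$.
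\end{cor}
\begin{proof}
By Theorem~\ref{mainC}, finitely many definable functions have programs with a common bound on the number of queries. So the first statement follows from Lemma~\ref{fn} and Theorem~\ref{nobasis}. The second holds because $B$ needs only one query. If $H$ were definable in $\CC$, then by Theorem~\ref{mainATR} it would generate the class together with the basic rudimentary functions.
\end{proof}

\section{Maximal bisimulations}\label{secbisim}

\begin{defin}
A \emph{bisimulation} on a directed graph is a relation $R$ on its vertices such that, whenever $u\,R\,v$, each successor of $u$ is $R$-related to some successor of $v$, and conversely. On a graph with labelled edges, the matching edges must also have the same label. In a tree of finite sequences, the successors of a node are its immediate extensions. A bisimulation is \emph{maximal} if it includes every bisimulation. Since the union of two bisimulations is a bisimulation, this is the same as being maximal under inclusion.

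A \emph{positive $\Delta_0$ operator} on $a$ has the form $\Gamma(X)=\{u\in a:\vp(u,X)\}$. Here $\vp$ is a $\Delta_0$ formula in negation normal form, possibly with parameters, and $X$ occurs only in unnegated subformulas $v\in X$. A \emph{greatest fixed point} of $\Gamma$ is a fixed point that includes every $X\subseteq a$ with $X\subseteq\Gamma(X)$. Least fixed points are defined dually.
\end{defin}

\begin{thm}\label{bisim}
Over $\B$, the following are equivalent:
\begin{enumerate}
\item every tree has a maximal bisimulation;
\item every directed graph has a maximal bisimulation;
\item every positive $\Delta_0$ operator has a greatest fixed point;
\item every positive $\Delta_0$ operator has a least fixed point.
\end{enumerate}
\end{thm}
\begin{proof}
$3\Leftrightarrow4$ follows by passing to the operator $X\mapsto a\setminus\Gamma(a\setminus X)$. For $3\Rightarrow1$, note that the bisimulations on a tree are the sets $R\subseteq\Gamma(R)$ for a positive $\Delta_0$ operator $\Gamma$.

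For $1\Rightarrow2$, take the maximal bisimulation on the tree of finite paths through the graph. Relate two vertices if they are the endpoints of related nonempty paths. This is a bisimulation. It is maximal because every bisimulation on the graph lifts to the paths.

We prove $2\Rightarrow3$ in three steps. \smallskip

\emph{Step 1: graphs with labelled edges have maximal bisimulations.} Add to the graph a disjoint copy of a transitive set that contains the labels, where the successors of a set are its elements. Replace each edge from $u$ to $v$ with label $l$ by an edge from $u$ to a new vertex $[l,v]$ that imitates the Kuratowski pair. Thus $[l,v]$ has two new successors. One has the single successor $l$, and the other has the successors $l$ and $v$.

Let $\sim$ be the maximal bisimulation on this unlabelled graph. It is an equivalence relation, because the identity is a bisimulation and so are inverses and composites of bisimulations. By Regularity and Extensionality, $l\sim l'$ implies $l=l'$ for labels $l,l'$. Suppose that $[l,v]\sim[l',v']$. Matching the singleton gives $l\sim l'$. Matching the unordered pairs gives $v\sim v'$, or else $v\sim l'\sim l\sim v'$. So the restriction of $\sim$ to the original vertices is a labelled bisimulation. Conversely, every labelled bisimulation extends to the new graph, by adding the identity on the transitive set and matching the corresponding new vertices. Hence the restriction is maximal. \smallskip

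\emph{Step 2: games have greatest safe sets.} By a \emph{game} we mean a directed graph whose vertices, called positions, are divided into universal and existential ones. A set $Z$ of positions is \emph{safe} if every universal position in $Z$ has all its successors in $Z$, and every existential position in $Z$ has some successor in $Z$.

Let $*$ be an object that is not a position. We form a labelled graph with two vertices $u^0,u^1$ for each position $u$. For existential $u$ we also add a vertex $(u,w)$ for each $w$ that is either a successor of $u$ or $*$. In the following list of edges, $v$ ranges over the successors of $u$.
\begin{itemize}
\item If $u$ is universal, then $u^i\xrightarrow{\,v\,}v^i$ for $i\le1$.
\item If $u$ is existential, then $u^i\xrightarrow{\,*\,}(u,v)$ for $i\le1$, and in addition $u^1\xrightarrow{\,*\,}(u,*)$.
\item $(u,w)\xrightarrow{\,v\,}v^1$ if $v=w$, and $(u,w)\xrightarrow{\,v\,}v^0$ if $v\ne w$.
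\end{itemize}
The existential case is Defender's forcing \cite{JS} with arbitrarily many alternatives. A similar device is used for well founded trees in \cite[Section 4]{FG}.

Let $\sim$ be the maximal bisimulation, and put $Z^*=\{u:u^0\sim u^1\}$. Let $u\in Z^*$. If $u$ is universal, then $v^0\sim v^1$ for every successor $v$. If $u$ is existential, then $(u,*)\sim(u,w)$ for some successor $w$, and the edges labelled $w$ give $w^0\sim w^1$. So $Z^*$ is safe.

Conversely, let $Z$ be safe. Let $R$ be the reflexive and symmetric closure of the following pairs: $\pair{u^0,u^1}$ for $u\in Z$, and $\pair{(u,w),(u,*)}$ for existential $u$ and successors $w\in Z$ of $u$. We check that $R$ is a bisimulation. For universal $u\in Z$, all successors of $u$ are in $Z$. For existential $u\in Z$, the only edge not matched identically is the one to $(u,*)$. It is matched by the edge to $(u,w)$ for a successor $w\in Z$. Finally, $(u,w)$ and $(u,*)$ differ only at the label $w$, where they lead to the related vertices $w^1$ and $w^0$. So $R$ is included in $\sim$, and $Z\subseteq Z^*$. \smallskip

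\emph{Step 3: from games to operators.} Let $\Gamma$ be given by $\vp$ and $a$, and let $K$ be a transitive set containing $a$ and the parameters. The positions are the pairs $\pair{\psi,\sigma}$, where $\psi$ is a subformula of $\vp$ and $\sigma$ assigns elements of $K$ to the variables of $\vp$ other than $X$ and the parameters. For $u\in a$, let $\bar u$ be the position consisting of $\vp$ and the assignment with constant value $u$.

Conjunctions and bounded universal quantifications are universal positions. Disjunctions and bounded existential quantifications are existential positions. Their successors are their immediate subformulas or instances. A literal without $X$ has no successors, and it is universal if it is true and existential if it is false. The position $\pair{v\in X,\sigma}$ is existential. It has the single successor $\overline{\sigma(v)}$ if $\sigma(v)\in a$, and no successor otherwise.

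Let $Z^*$ be the greatest safe set, and put $X^*=\{u\in a:\bar u\in Z^*\}$. An external induction on $\psi$ shows that every position in $Z^*$ is true when $X$ is interpreted as $X^*$. So $X^*\subseteq\Gamma(X^*)$. If $X\subseteq\Gamma(X)$, then the positions that are true of $X$ form a safe set, and hence $X\subseteq X^*$. By monotonicity this applies to $X=\Gamma(X^*)$. So $X^*$ is the greatest fixed point.
\end{proof}

A \emph{decoration} of a graph is a function $d$ on its vertices such that $d(u)=\{d(v):v\text{ is a successor of }u\}$. Aczel's Anti-Foundation Axiom $\mathbf{AFA}$ \cite{Aczel} says that every graph has exactly one decoration.

\begin{cor}
The theory obtained from $\B$ by replacing Regularity with $\mathbf{AFA}$ proves that every positive $\Delta_0$ operator has a greatest and a least fixed point.
\end{cor}
\begin{proof}
We first recall Aczel's argument. The kernel of the decoration $d$ of a graph is a bisimulation. Any bisimulation $R$ is itself a graph, with successors taken coordinatewise. The composites of $d$ with the two projections both decorate $R$, so they are equal. Hence the kernel of $d$ is the maximal bisimulation. On the membership graph of a transitive set, $d$ is the identity, so bisimilar labels are equal. This was the only use of Regularity in $2\Rightarrow3$. All the sets in that proof are obtained from transitive closures and Cartesian products by Pair, Union and $\Delta_0$ Separation.
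\end{proof}

\begin{question}
Theorem~\ref{mainC} requires all runs of a program to agree, which is a semantic condition. Theorem~\ref{nobasis} rules out a description by finitely many initial functions and composition. Is there a description by initial functions and a natural closure scheme?
\end{question}

\begin{question}
The $\Sigma_1$-definable functions of $\CC$ together with the well ordering principle lie between the classes of Theorems~\ref{mainC} and~\ref{mainATR}. Do they coincide with those of $\CC$?
\end{question}

\end{document}
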